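\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathcal H^1}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\renewcommand{\O}{\Omega}
\newcommand{\Oel}{{\O_{el}}}
\newcommand{\Opl}{{\O_{pl}}}
\newcommand{\res}{\mathbin{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}
\DeclareMathOperator{\Div}{div}

\title[A short proof of uniqueness in scalar Hencky plasticity]{A short proof of uniqueness for a non strictly convex variational problem of plasticity}
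\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the relaxed Dirichlet problem of scalar Hencky plasticity in the plane. Its energy has linear growth and is convex, but not strictly so. Babadjian and Francfort proved that the minimizer is unique when the domain is simply connected and of class $\C^{1,1}$, and the set where the stress constraint is saturated is convex. We give a short proof, valid on every bounded Lipschitz domain. In the elastic region, uniqueness follows from a Rellich identity. In the plastic region, comparing the stream function with cones produces the characteristic lines, and the intermediate value theorem replaces their classification. An example in a disc shows that the convexity assumption cannot be removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the uniqueness theorem of Babadjian and Francfort \cite{BF2}. As in that work the setting is planar, and our treatment of the plastic region depends on it.

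Let $\O\subset\R^2$ be a bounded open set with Lipschitz boundary, and let $w\in L^1(\pa\O)$. The problem is to minimize, over $u\in BV(\O)$,
\begin{equation}\label{eq:I}
\I(u):=\int_\O W(\nabla u)\,dx+|D^su|(\O)+\int_{\pa\O}|w-u|\,d\h,
\end{equation}
where
$$W(\xi):=\begin{cases}\frac12|\xi|^2&\text{ if }|\xi|\le1,\\ |\xi|-\frac12&\text{ if }|\xi|>1.\end{cases}$$
In anti-plane Hencky plasticity, $u$ is the displacement and $\sigma:=DW(\nabla u)$ is the stress. All minimizers share the same stress. However, they may jump, they may miss the datum $w$, and $\sigma$ does not determine $Du$ on the saturation set $\{|\sigma|=1\}$.

Theorem 5.1 of \cite{BF2} asserts that the minimizer is unique if $\O$ is simply connected and $\C^{1,1}$, and if the saturation set is convex with nonempty interior. The case of an empty interior is handled separately in \cite[Theorem 3.8]{BF2}. Theorem \ref{thm:main} below covers both cases, with no assumption on $\O$ other than a Lipschitz boundary. We do not revisit the continuity results of \cite{BF2}.

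As for related problems, uniqueness for least gradient functionals is known for continuous data under a barrier condition on the domain \cite{SWZ,JMN}. It can fail for discontinuous data \cite[Example 2.7]{MRS}, in a way described in \cite{G}. For more general integrands with linear growth, attainment of the datum under a curvature condition, and the resulting uniqueness for strictly convex integrands, are studied in \cite{Me}. These results do not settle uniqueness for \eqref{eq:I}.

\medskip

The proof in \cite{BF2} builds on the earlier paper \cite{BF1}. Entropy methods in the spirit of \cite{JOP} first show that the plastic region is ruled by straight characteristics. That region is then decomposed into fans and convex pieces, and the boundary points that no characteristic reaches are classified. In the elastic region, the proof uses boundary regularity for harmonic functions and a flux balance. We use none of these results. Two arguments take their place.

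In the elastic region, non-uniqueness would force $|\sigma\cdot\nu|=1$ on the outer boundary of a cap cut from $\O$ by a half-plane. We rule this out with a Rellich identity \cite{R} that is quadratic in $\sigma$. The sign of $\sigma\cdot\nu$ is then irrelevant, which is why no boundary regularity is needed.

In the plastic region, $\sigma$ is the rotated gradient of a $1$-Lipschitz function $\psi$, and the flow rule implies that no compactly supported perturbation of $\psi$ is $1$-Lipschitz. Comparison with two cones then gives the characteristics, the continuity of $\sigma$, and transversality at the boundary. The link between uniqueness of Lipschitz extensions and straight segments goes back to Aronsson \cite{Ar}; see \cite{CEG} for comparison with cones, \cite{EGa} for differentiability along transport rays, and \cite{GRS} for the rotation of gradients in the planar least gradient problem.

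We keep three ideas from \cite{BF2}: treating the elastic region first, the monotonicity of minimizers across characteristics, and seeking a contradiction between two characteristics, an argument adapted there from \cite{G}.

\medskip

Section \ref{sec:not} lists the standard facts that we use. Section \ref{sec:pb} derives the optimality conditions and constructs the characteristics. Section \ref{sec:uniq} completes the proof. Section \ref{sec:ex}, which the proof does not use, answers a question left open in \cite{BF2}: without the convexity assumption, uniqueness can fail, even in a disc.

\section{Notation and preliminaries}\label{sec:not}

We write $a^\perp:=(-a_2,a_1)$ for $a\in\R^2$, and $f_\e$ for the convolution of $f$ with a standard radial mollifier supported in $B_\e(0)$. For $u\in BV$, $Du=\nabla u\,\LL^2+D^su$ is the Lebesgue decomposition of $Du$. The measure $|Du|$ vanishes on $\h$-negligible sets \cite[Lemma 3.76]{AFP}.

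Let $U$ be a bounded open set with Lipschitz boundary and outer normal $\nu$. A function $u\in BV(\R^2)$ has an inner trace $u^-$ and an outer trace $u^+$ in $L^1(\pa U)$, and $Du\res\pa U=(u^+-u^-)\nu\,\h\res\pa U$ \cite[Theorem 3.77]{AFP}. Every element of $L^1(\pa U)$ is the trace of a function in $W^{1,1}(U)$ \cite{Ga}.

A divergence free field $\sigma$ on $U$ with $|\sigma|\le1$ has a normal trace $\sigma\cdot\nu\in L^\infty(\pa U)$ such that $|\sigma\cdot\nu|\le1$ and
\begin{equation}\label{eq:green}
\int_U\sigma\cdot\nabla z\,dx=\int_{\pa U}z\,\sigma\cdot\nu\,d\h\quad\text{ for all }z\in W^{1,1}(U);
\end{equation}
see \cite[Theorems 1.2 and 1.9]{A}. If $\sigma=(\nabla\psi)^\perp$ with $\psi$ Lipschitz on $\ol U$, an integration by parts shows that $-\sigma\cdot\nu$ is the derivative of $\psi|_{\pa U}$ in the direction $\nu^\perp$.

Finally, there are cut-off functions $\eta_k\in\C^\infty_c(\O;[0,1])$ with $\eta_k\to1$ in $L^1(\O)$ and $\int_\O|\nabla\eta_k|\,dx\to\h(\pa\O)$. To obtain them, mollify the characteristic functions of inner approximations of $\O$ with converging perimeters \cite[Theorem 1.1]{Sc}. By \cite[Proposition 3.15]{AFP},
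\begin{equation}\label{eq:cutoff}
\int_\O\zeta|\nabla\eta_k|\,dx\to\int_{\pa\O}\zeta\,d\h\quad\text{ for all }\zeta\in\C^0(\ol\O).
\end{equation}

\section{Statement of the problem}\label{sec:pb}

\subsection{The stress and the Euler-Lagrange equations}

We extend $w$ to a function in $W^{1,1}(\R^2)$, and we extend every $u\in BV(\O)$ by $w$ outside $\O$. Then
$$\I(u)=\int_\O W(\nabla u)\,dx+|D^su|(\ol\O).$$
This functional is coercive on $BV(\O)$ and lower semicontinuous in $L^1(\O)$ \cite[Theorem 2.34]{AFP}, so minimizers exist.

The function $W$ is convex and $\C^1$, with $DW(\xi)=\xi/\max\{1,|\xi|\}$. If $u_1$ and $u_2$ are minimizers, then so is their average. Hence $W$ is affine on the segment $[\nabla u_1(x),\nabla u_2(x)]$ for a.e. $x$, and $DW$ is constant on such a segment. The {\it stress}
$$\sigma:=DW(\nabla u),\qquad|\sigma|\le1,$$
is therefore the same for all minimizers $u$.

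It is classical that $\sigma\in H^1_{\rm loc}(\O;\R^2)$; see \cite{BeF,S}, or \cite[Theorem 4.1]{BF1} for this model. Thus the averages of $\sigma$ over $B_r(x)$ converge as $r\to0$ for all $x$ outside a Borel set $\mathcal N$ with $\h(\mathcal N)=0$ \cite[Section 4.8]{EG}. We take the limit as the value of $\sigma(x)$, so that
\begin{equation}\label{eq:precise}
\sigma_\e(x)\to\sigma(x)\quad\text{ for all }x\in\O\setminus\mathcal N.
\end{equation}
This is the representative through which the saturation set is defined in \cite{BF2}. We make no other use of the regularity of $\sigma$.

The following optimality conditions are well known. We include their short proof.

\begin{lemma}\label{lem:EL}
Let $u$ be a minimizer of $\I$. Then:
\begin{itemize}
\item[(i)] $\Div\sigma=0$ in $\O$;
\item[(ii)] if $U\subset\O$ is open with Lipschitz boundary, then $u^+=u^-$ at $\h$-a.e. point of $\pa U$ where $|\sigma\cdot\nu|<1$;
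\item[(iii)] in $\O$, $|\sigma|=1$ holds $|D^su|$-a.e., and
$$Du=\sigma\mu,\quad\text{ where }\mu:=\max\{1,|\nabla u|\}\,\LL^2+|D^su|\ge\LL^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
We differentiate $t\mapsto\I(u+tz)$ at $t=0$ for three choices of $z$. Taking $z\in\C_c^\infty(\O)$ gives (i).

For (ii), take $z\in W^{1,1}(U)$ with trace $u^+-u^-$, extended by $0$. Adding $tz$ multiplies the jump of $u$ across $\pa U$ by $1-t$ and leaves the rest of $D^su$ unchanged. With \eqref{eq:green}, we get
$$\int_{\pa U}\big[(u^+-u^-)\,\sigma\cdot\nu-|u^+-u^-|\big]\,d\h=0.$$
The integrand is nonpositive, so it vanishes a.e.

For (iii), take $z=\p u$ with $\p\in\C_c^\infty(\O)$. Then $D^s(u+tz)=(1+t\p)D^su$, so
$$\int_\O\p\,\sigma\cdot\nabla u\,dx+\int_\O\p\,d|D^su|=-\int_\O u\,\sigma\cdot\nabla\p\,dx.$$
For small $\e$, (i) gives $-\int_\O u\,\sigma_\e\cdot\nabla\p\,dx=\int_\O\p\,\sigma_\e\cdot dDu$. By \eqref{eq:precise} and dominated convergence, the right-hand side above is therefore $\int_\O\p\,\sigma\cdot dDu$. Thus $\sigma\cdot D^su=|D^su|$. Since $|\sigma|\le1$, this forces $|\sigma|=1$ $|D^su|$-a.e. and $D^su=\sigma|D^su|$. Finally, $\nabla u=\max\{1,|\nabla u|\}\,\sigma$ by the definition of $\sigma$.
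\end{proof}

\subsection{The elastic and plastic regions}

The {\it saturation set} is
$$\O_1:=\{x\in\O\setminus\mathcal N:\;|\sigma(x)|=1\}.$$
Until the end of Section \ref{sec:uniq} we work under the assumption of \cite{BF2}.

\medskip
\noindent{\bf Hypothesis (H).} {\it The set $\O_1$ is convex.}
\medskip

The {\it plastic} and {\it elastic} regions are the open sets
$$\Opl:={\rm int}\,\O_1,\qquad\Oel:=\O\setminus\ol\O_1.$$
Either may be empty. By {\bf (H)}, they cover $\O$ up to an $\LL^2$-negligible set. Since $|\sigma|<1$ in $\Oel\setminus\mathcal N$, Lemma \ref{lem:EL} shows that every minimizer $u$ satisfies
\begin{equation}\label{eq:el}
Du=\sigma\LL^2\quad\text{ and }\quad\Delta u=0\quad\text{ in }\Oel.
\end{equation}

\subsection{The characteristics in the plastic region}

Assume that $\Opl\ne\emptyset$. This set is convex and $\Div\sigma=0$, so $\sigma=(\nabla\psi)^\perp$ a.e. in $\Opl$ for a $1$-Lipschitz function $\psi$ on $\ol\Opl$. For $x\in\Opl$, the {\it characteristic line} through $x$ is
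$$L_x:=x+\R\,\sigma^\perp(x).$$

\begin{lemma}\label{lem:char}
The stress is continuous in $\Opl$. For every $x\in\Opl$, $\sigma$ is constant on $L_x\cap\Opl$, and $\psi$ is affine with slope $1$ on $L_x\cap\ol\Opl$.
\end{lemma}

\begin{proof}
{\sf Step 1.} We claim that a $1$-Lipschitz function $\phi$ which equals $\psi$ outside a compact subset of $\Opl$ equals $\psi$ everywhere.

Set $\tau:=(\nabla\phi)^\perp$, and let $\omega\subset\subset\Opl$ be an open set containing the support of $\psi-\phi$. For small $\e$, the field $\sigma_\e-\tau_\e$ is smooth, divergence free and compactly supported in $\omega$. Its integral against $Du=\sigma\mu$ thus vanishes, $u$ being any minimizer. Since $|\tau_\e|\le1$ and $\mu\ge\LL^2$,
$$0\le\int_\omega(1-\sigma\cdot\tau_\e)\,dx\le\int_\omega(1-\sigma\cdot\tau_\e)\,d\mu=\int_\omega(1-\sigma\cdot\sigma_\e)\,d\mu.$$
The last integral tends to $0$ by \eqref{eq:precise}, because $|\sigma|=1$ in $\Opl$. Hence $\sigma\cdot\tau=1$, that is $\tau=\sigma$, a.e. in $\omega$. So $\psi-\phi$ is constant, and the claim follows.

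\medskip
{\sf Step 2.} Fix $x\in\Opl$. There is $b\in\pa\Opl$ with $\psi(b)=\psi(x)+|b-x|$. Otherwise, by compactness, for some $\delta>0$ the function
$$\phi(y):=\min\{\psi(y),\ \psi(x)+|y-x|-\delta\}$$
would equal $\psi$ near $\pa\Opl$ but not at $x$, contradicting Step 1. Symmetrically, there is $a\in\pa\Opl$ with $\psi(a)=\psi(x)-|x-a|$. Then
$$|b-x|+|x-a|=\psi(b)-\psi(a)\le|b-a|,$$
so that
\begin{equation}\label{eq:chord}
a,b\in\pa\Opl,\qquad x\in\,]a,b[\,,\qquad\psi(b)-\psi(a)=|b-a|.
\end{equation}

Now $\psi(b)-|b-y|\le\psi(y)\le\psi(a)+|y-a|$ for all $y\in\ol\Opl$. On $]a,b[$ the two bounds have the same value and the same gradient. Thus $\psi$ is differentiable on $]a,b[$, with $\nabla\psi=(b-a)/|b-a|$.

If $x_k\to x$ in $\Opl$, any cluster point of the corresponding pairs $(a_k,b_k)$ satisfies \eqref{eq:chord}. Hence $\nabla\psi(x_k)\to\nabla\psi(x)$. So $\sigma=(\nabla\psi)^\perp$ everywhere in $\Opl$, it is continuous there, and $[a,b]=L_x\cap\ol\Opl$.
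\end{proof}

Two consequences are all that we need.

\begin{lemma}\label{lem:cons}
{\rm(i)} At $\h$-a.e. point of $\pa\Opl$ that lies on a characteristic line, $|\sigma\cdot\nu|<1$.

{\rm(ii)} Let $x,y\in\Opl$. If $\sigma\cdot(y-x)$ is positive at one point of $[x,y]$, then it is positive on all of $[x,y]$. If in addition $x$ and $y$ are Lebesgue points of a minimizer $u$, then $u(x)\le u(y)$.
\end{lemma}

\begin{proof}
(i) Let $\gamma$ parametrize $\pa\Opl$ by arclength. For a.e. $s$, the derivatives $\gamma'(s)$ and $(\psi\circ\gamma)'(s)$ exist, $|\gamma'(s)|=1$, and $|\sigma\cdot\nu|=|(\psi\circ\gamma)'(s)|$ at $y:=\gamma(s)$. Suppose that such a point $y$ lies on $L_x$. The nonnegative function
$$t\mapsto|\gamma(t)-x|-|\psi(\gamma(t))-\psi(x)|$$
vanishes at $s$ by Lemma \ref{lem:char}, and so does its derivative. Therefore
$$|(\psi\circ\gamma)'(s)|=\frac{|\gamma'(s)\cdot(y-x)|}{|y-x|}<1,$$
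because the tangent line to the convex set $\Opl$ at $y$ misses the interior point $x$.

(ii) If $\sigma(z)\cdot(y-x)=0$ for some $z\in[x,y]$, then $[x,y]\subset L_z$, so $\sigma\cdot(y-x)$ vanishes on the whole segment. The first assertion follows by continuity. In that case $(y-x)\cdot Du=\sigma\cdot(y-x)\,\mu\ge0$ in a neighborhood of $[x,y]$. Hence $u_\e(x)\le u_\e(y)$ for small $\e$, and we let $\e\to0$.
\end{proof}

\section{Uniqueness for Dirichlet boundary conditions}\label{sec:uniq}

\begin{theorem}\label{thm:main}
Let $\O\subset\R^2$ be a bounded open set with Lipschitz boundary and let $w\in L^1(\pa\O)$. Under hypothesis {\bf (H)}, the functional $\I$ has exactly one minimizer in $BV(\O)$.
\end{theorem}

Let $u_1$ and $u_2$ be minimizers and set $v:=u_1-u_2$. We show that $v$ vanishes in $\Oel$, then in $\Opl$.

\subsection{Uniqueness in $\Oel$}\label{sub:el}

By \eqref{eq:el}, $v$ is locally constant in $\Oel$. Assume that $v(x_0)=c\ne0$ for some $x_0\in\Oel$. Since $\ol\O_1$ is compact and convex, there are a unit vector $e$ and $h\in\R$ such that $x_0\cdot e>h$, while $x\cdot e<h$ on $\ol\O_1$. Let $U$ be the connected component of $\O\cap\{x\cdot e>h\}$ that contains $x_0$. Then $\ol U\cap\O\subset\Oel$ and $v=c$ in $U$. Set
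$$\zeta(x):=(x\cdot e-h)\,{\bf 1}_U(x),\qquad x\in\O.$$
In any ball contained in $\O$, $\zeta$ is either $0$ or the positive part of $x\cdot e-h$. So $\nabla\zeta=e\,{\bf 1}_U$, and $\zeta$ extends to a Lipschitz function on $\ol\O$.

Near a point of $\pa\O$ where $\zeta>0$, the sets $U$ and $\O$ coincide. There the traces of $u_1$ and $u_2$ differ by $c$, so they cannot both equal $w$. By Lemma \ref{lem:EL}-(ii),
\begin{equation}\label{eq:sat}
|\sigma\cdot\nu|=1\quad\h\text{-a.e. on }\pa\O\cap\{\zeta>0\}.
\end{equation}

Consider the Rellich field
$$F:=\lambda e-(\sigma\cdot e)\sigma,\qquad\lambda:=\tfrac12(1+|\sigma|^2)\le1.$$
In $\Oel$, $\sigma$ is the gradient of a harmonic function, so $\Div F=0$ there. Moreover,
\begin{equation}\label{eq:pos}
F\cdot e\ge\tfrac12(1-|\sigma|^2)>0\quad\text{ a.e. in }U,
\end{equation}
and, for every $\xi\in\R^2$,
\begin{equation}\label{eq:alg}
|F\cdot\xi|^2\le|\lambda\xi-(\sigma\cdot\xi)\sigma|^2=\lambda^2|\xi|^2-(\sigma\cdot\xi)^2\le2|\xi|\big(|\xi|-|\sigma\cdot\xi|\big).
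\end{equation}

Let $\eta_k$ be the cut-off functions of Section \ref{sec:not}. We test $\Div F=0$ with $\zeta\eta_k$, which has compact support in $\Oel$. By \eqref{eq:alg} and the Cauchy-Schwarz inequality,
\begin{align}
\Big(\int_U\eta_k\,F\cdot e\,dx\Big)^2&=\Big(\int_U\zeta\,F\cdot\nabla\eta_k\,dx\Big)^2\nonumber\\
&\le2\int_\O\zeta|\nabla\eta_k|\,dx\int_\O\zeta\big(|\nabla\eta_k|-|\sigma\cdot\nabla\eta_k|\big)\,dx.\label{eq:CS}
\end{align}
For $\p\in\C^1(\R^2;[-1,1])$, Lemma \ref{lem:EL}-(i) and \eqref{eq:green} give
$$\int_\O\zeta|\sigma\cdot\nabla\eta_k|\,dx\ge-\int_\O\zeta\p\,\sigma\cdot\nabla\eta_k\,dx=\int_\O\eta_k\,\sigma\cdot\nabla(\zeta\p)\,dx\to\int_{\pa\O}\zeta\p\,\sigma\cdot\nu\,d\h.$$
Taking the supremum over $\p$ and using \eqref{eq:sat}, we obtain
$$\liminf_{k\to\infty}\int_\O\zeta|\sigma\cdot\nabla\eta_k|\,dx\ge\int_{\pa\O}\zeta\,d\h.$$
In view of \eqref{eq:cutoff}, the right-hand side of \eqref{eq:CS} tends to $0$. Thus $\int_UF\cdot e\,dx=0$, which contradicts \eqref{eq:pos}. Hence $v=0$ in $\Oel$.

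\subsection{Uniqueness in $\Opl$}\label{sub:pl}

We now know that $v=0$ a.e. in $\R^2\setminus\Opl$, so we may assume that $\Opl\ne\emptyset$. The outer traces of $u_1$ and $u_2$ on $\pa\Opl$ agree. Lemma \ref{lem:EL}-(ii) and Lemma \ref{lem:cons}-(i) then yield
\begin{equation}\label{eq:trace}
u_1^-=u_2^-\quad\text{ at $\h$-a.e. point of $\pa\Opl$ lying on a characteristic line.}
\end{equation}

Assume that $u_1>u_2$ on a subset of $\Opl$ of positive measure. For some rational $t$, the set of common Lebesgue points of $u_1$ and $u_2$ in $\Opl$ at which $u_2<t<u_1$ has positive measure. It therefore contains two points $x_0$, $x_1$ with $x_1\notin L_{x_0}$. By Lemma \ref{lem:cons}-(ii), we may label them so that $\sigma\cdot(x_1-x_0)>0$ on $[x_0,x_1]$. Define
$$V:=\{y\in\R^2:\;\sigma(x_0)\cdot(y-x_0)>0>\sigma(x_1)\cdot(y-x_1)\}.$$
This intersection of two open half-planes contains $]x_0,x_1[$. It is thus connected, unbounded, and meets $\Opl$. Consequently $\Gamma:=V\cap\pa\Opl$ is a nonempty relatively open subset of $\pa\Opl$, and $\h(\Gamma)>0$.

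By Lemma \ref{lem:cons}-(ii) again,
$$u_2\le u_2(x_1)<t<u_1(x_0)\le u_1\quad\text{ a.e. in }V\cap\Opl,$$
so $u_2^-<u_1^-$ $\h$-a.e. on $\Gamma$. On the other hand, for each $y\in\Gamma$, the continuous function $z\mapsto\sigma(z)\cdot(y-z)$ is positive at $x_0$ and negative at $x_1$. It vanishes at some $z\in[x_0,x_1]$, which means that $y\in L_z$. Every point of $\Gamma$ thus lies on a characteristic line, and \eqref{eq:trace} is contradicted.

Hence $u_1\le u_2$ a.e. in $\Opl$. Exchanging $u_1$ and $u_2$ completes the proof of Theorem \ref{thm:main}.\qed

\section{Non-uniqueness without the convexity assumption}\label{sec:ex}

It is left open in \cite{BF2} whether {\bf (H)} can fail, and whether it is needed for uniqueness. The following example answers both questions in the affirmative. It is modeled on Santi's example for the area functional \cite{Sa} and on the least gradient example in \cite[Example 2.7]{MRS}. The barrier in Step 2 is a fan in the sense of \cite{BF1}.

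\begin{example}
Let $\O:=B_{\sqrt2}(0)$ and $Q:=\,]-1,1[^2$. On $\ol\O\setminus Q$, set
$$w(x):=\begin{cases}1+|x_1|&\text{ if }|x_1|>|x_2|,\\-1-|x_2|&\text{ if }|x_2|>|x_1|,\end{cases}$$
and take $w|_{\pa\O}$ as the Dirichlet datum. We claim that $\I$ has infinitely many minimizers. On $\pa Q$, let $g:=w/2=\pm1$, and define
$$J(z):=\int_QW(\nabla z)\,dx+|D^sz|(Q)-\int_{\pa Q}gz\,d\h,\qquad z\in BV(Q).$$
Since $g$ has zero mean, adding a constant to $z$ does not change $J(z)$.

\medskip
{\sf Step 1: Reduction to the square.} In each of the four components $A$ of $\O\setminus\ol Q$, $\nabla w$ is a constant unit vector, and $W(\xi)\ge\nabla w\cdot\xi-\frac12$. By the Gauss-Green formula, the part of $\I(u)$ carried by $\ol A$ is at least
$$\int_{\pa A\cap\pa\O}w\,\nabla w\cdot\nu\,d\h-\frac12\LL^2(A)-\int_{\pa A\cap\pa Q}g\,u^-\,d\h,$$
where $u^-$ is the trace from $Q$. Summing, $\I(u)\ge C+J(u|_Q)$ for a constant $C$, with equality if $u=w$ in $\O\setminus\ol Q$ and $|u|\le2$ in $Q$.

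It thus suffices to find a minimizer $z_*$ of $J$ with $|z_*|\le\pi/2$. Indeed, for every $c$ with $|c|\le2-\pi/2$, the function equal to $z_*+c$ in $Q$ and to $w$ elsewhere will then minimize $\I$.

\medskip
{\sf Step 2: A bounded minimizer of $J$.} By convexity and symmetry, we may restrict $J$ to functions that are odd with respect to both diagonals of $Q$. Let $T:=\{|x_2|<x_1<1\}$, $S:=\pa T\cap\pa Q$ and $S':=\pa T\setminus S$. For such functions $J=4J_T$, where
$$J_T(z):=\int_TW(\nabla z)\,dx+|D^sz|(T)+\int_{S'}|z|\,d\h-\int_Sz\,d\h,\qquad z\in BV(T).$$
As $J_T(|z|)\le J_T(z)$, we may also assume that $z\ge0$.

Let $(r,\theta)$ be polar coordinates centered at $(1,1)$, with $\theta=0$ on the diagonal and $\theta=\pi/4$ on $S$. Set $b:=2\theta\in W^{1,1}(T)$. Then $|\nabla b|=2/r\ge1$ in $T$, so $\tau:=DW(\nabla b)$ is the unit angular vector field. It is divergence free, and $\tau\cdot\nu=1$ on $S$.

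Put $f:=\max\{z-b,0\}$, so that $z-f=\min\{z,b\}\ge0$. The coarea formula for $z-b$ gives $|D^sz|=|D^s(z-f)|+|D^sf|$, and convexity gives $W(\nabla z)-W(\nabla(z-f))\ge\tau\cdot\nabla f$. By the Gauss-Green formula \cite[Theorem 1.9]{A},
\begin{align*}
J_T(z)-J_T(z-f)&\ge\int_T\tau\cdot dDf+\int_{S'}f\,d\h-\int_Sf\,d\h\\
&=\int_{S'}(1+\tau\cdot\nu)f\,d\h\ge0.
\end{align*}
So it is enough to minimize $J_T$ among functions with $0\le z\le\pi/2$. On that class, $J_T$ differs by a constant from the functional \eqref{eq:I} on $T$ with datum $2$ on $S$ and $0$ on $S'$. The direct method provides a minimizer, and its odd extension to $Q$ is the desired $z_*$.

\medskip
By Theorem \ref{thm:main}, hypothesis {\bf (H)} fails for this datum.\hfill\P
\end{example}

\end{document}
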